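# The algebraic difference of two Larsson random Cantor sets: A short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the difference of two independent Larsson random Cantor sets almost surely contains an interval when the sum of their Hausdorff dimensions exceeds one. The proof counts squares with an explicit weight and applies one exponential moment estimate. It needs no theory of branching processes, no 0–1 law and no case distinction in the parameters.

*AMS subject classifications.* Primary 28A80; secondary 60D05.

*Key words and phrases.* Random fractals, differences of Cantor sets, Palis conjecture.

## 1. Introduction

The study of homoclinic bifurcations leads to the question of when the algebraic difference

$$C_2-C_1=\{y-x:\ x\in C_1,\ y\in C_2\}$$

of two Cantor sets contains an interval. According to the Palis conjecture (see [6]), this should typically happen as soon as

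$$\dim_{\rm H}C_1+\dim_{\rm H}C_2>1. \tag{1}$$

Moreira and Yoccoz [5] confirmed this for generic nonlinear dynamically defined sets. Larsson [4] proposed a random version for a family of linear sets $C_{a,b}$. His argument was incomplete, and the first full proof is due to Dekking, Simon and Székely [2].

In [2], the construction squares of $C_1\times C_2$ that meet a line of slope one are treated as a branching process with a continuum of types. Some types are certain to die out. Most of the work goes into constructing a type space that avoids them, showing that an iterate of the kernel is positive on it, and making Harris's limit theorem uniform in the initial type. Dekking, Simon, Székely and Szekeres [3] treat a much larger class and shorten the final step, but they still need a type space and Perron–Frobenius theory. Bárány and Rams [1] obtain interior points of random self-similar sets from Carleson's theorem and Kolmogorov's continuity theorem. They require independent perturbations at all nodes, which fails for the squares of $C_1\times C_2$.

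Here we keep all the types and give each square a weight depending on its type. The weight is the density of a random geometric series. It is an exact eigenfunction of the expectation operator, so the expected total weight on *every* line is multiplied by $4a$ in each step, and no types have to be removed. The interval is then located by a pigeonhole argument, which gives probability one directly.

Several ingredients come from earlier work. Playing a growing population against a union bound is Larsson's idea. The squares, their types and the growth rate $4a$ appear in [2]. Counting squares with a test function was used for fractal percolation by Rams and Simon [8], and later in [3]. Combining a concentration inequality for martingale densities with a fine grid and the Borel–Cantelli lemma is the method of Peres and Rams [7] and of Shmerkin and Suomala [9]. Our contribution is the choice of weight and the resulting reduction of the theorem to a single one-sided estimate. No result of these papers is used below.

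### 1.1. Larsson's random Cantor sets

Fix $a$ and $b\ge0$ such that

$$a>\tfrac14\qquad\text{and}\qquad 3a+2b<1, \tag{2}$$

and put $g:=(1-3a-2b)/2>0$. The only level-$0$ interval is $[0,1]$. A level-$n$ interval $[u,u+a^n]$ contains two level-$(n+1)$ intervals of length $a^{n+1}$, its *children*, whose left endpoints are

$$u+a^n(b+U)\qquad\text{and}\qquad u+a^n\Big(\frac{1+a}{2}+U'\Big).$$

Here $U$ and $U'$ are independent and uniform on $[0,g]$, and a new independent pair is used for every interval. Let $C^n_{a,b}$ be the union of the $2^n$ level-$n$ intervals. Larsson's set is $C_{a,b}:=\bigcap_n C^n_{a,b}$. Its dimension is $\log2/\log(1/a)$, so (1) amounts to $4a>1$.

The children of a level-$k$ interval lie on opposite sides of its middle part of length $a^{k+1}$. Consequently,

$$\text{left endpoints of distinct level-}n\text{ intervals differ by at least }2a^n. \tag{3}$$

**Theorem 1.** *Assume (2), and let $C_1$ and $C_2$ be independent copies of $C_{a,b}$. With probability one, $C_2-C_1$ contains an interval.*

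In Section 2 we define the weight and state our Main Lemma. In Section 3 we deduce Theorem 1 from it, and in Section 4 we prove the Main Lemma.

## 2. Notation and the Main Lemma

### 2.1. Squares and their types

Write $C_i^n$ for the union of the level-$n$ intervals of $C_i$. Let $\mathcal A^n$ be the set of the $4^n$ *level-$n$ squares* $Q=I\times J$, where $I=[u,u+a^n]$ and $J=[v,v+a^n]$ are level-$n$ intervals of $C_1$ and $C_2$, respectively. Each has four children in $\mathcal A^{n+1}$. For $x\in\mathbb R$, put

$$t_Q:=v-u,\qquad \Phi(Q,x):=\frac{x-t_Q}{a^n}.$$

We call $\Phi(Q,x)$ the *type* of $Q$. Note that $x\in J-I$ if and only if $|\Phi(Q,x)|\le1$.

Let $\xi$ have the distribution of $t_Q$, where $Q$ is chosen uniformly from the four random level-one squares. Then $|\xi|\le1-a$. The law of $\xi$ is an average of four translates of the law of $U-U'$, which has the triangular density $g^{-2}\max(g-|z|,0)$. Hence $\xi$ has a Lipschitz density $h$. Let $L$ be its Lipschitz constant.

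### 2.2. The weight function

**Lemma 1.** *There is an $L$-Lipschitz probability density $\varphi$, vanishing outside $(-1,1)$, such that*

$$\mathbb E\,\varphi\Big(\frac{z-\xi}{a}\Big)=a\,\varphi(z)\qquad\text{for all }z\in\mathbb R. \tag{4}$$

*Proof.* Take independent copies $\xi_0,\xi_1,\dots$ of $\xi$ and let

$$X:=\sum_{k\ge0}a^k\xi_k=\xi_0+aX'.$$

Here $X'$ is independent of $\xi_0$ and has the same law as $X$. Conditioning on $X'$ shows that $X$ has the density $\varphi(z):=\mathbb E\,h(z-aX')$, which is $L$-Lipschitz. Since $|X|\le1$ and $\varphi$ is continuous, $\varphi$ vanishes outside $(-1,1)$. Conditioning on $\xi_0$ instead shows that $z\mapsto a^{-1}\mathbb E\,\varphi((z-\xi_0)/a)$ is also a density of $X$. Both densities are continuous, so they agree everywhere. ∎

### 2.3. The weighted number of squares

For $n\ge0$ and $x\in\mathbb R$, define

$$Z_n(x):=\sum_{Q\in\mathcal A^n}\varphi\big(\Phi(Q,x)\big).$$

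As a function of $x$, the term of $Q=I\times J$ vanishes outside $J-I$, has integral $a^n$ and is $La^{-n}$-Lipschitz. Thus, for every realization:

- **(A)** $Z_n$ vanishes outside $C_2^n-C_1^n\subset[-1,1]$;
- **(B)** $\int Z_n(x)\,\mathrm dx=(4a)^n$;
- **(C)** $Z_n$ is Lipschitz with constant $(4/a)^nL\le16^nL$.

Fix $\lambda$ with $1<\lambda<4a$, and consider the open sets

$$G_n:=\{x\in\mathbb R:\ Z_n(x)>\lambda^n\}.$$

**Main Lemma.** *Almost surely, $G_n\subset G_{n+1}$ for all sufficiently large $n$.*

## 3. The proof of Theorem 1

By (A) and (B), we have $\max Z_n\ge(4a)^n/2$, so $G_n$ is nonempty for all large $n$. By the Main Lemma, there is almost surely an $N$ such that

$$\varnothing\ne G_N\subset G_{N+1}\subset G_{N+2}\subset\cdots.$$

Let $x\in G_N$. By (A), $x\in C_2^n-C_1^n$ for all $n\ge N$. The decreasing compact sets $C_2^n\cap(C_1^n+x)$ are therefore nonempty, and so they have a common point. This means that $x\in C_2-C_1$. Hence $C_2-C_1$ contains the nonempty open set $G_N$. ∎

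## 4. The proof of the Main Lemma

Fix $\beta$ with $\lambda<\beta<4a$, and put

$$D_n(x):=\beta Z_n(x)-Z_{n+1}(x).$$

We first bound $D_n$ at a single point, and then at all points simultaneously.

### 4.1. The estimate at one point

Let $M:=4\max\varphi$, and define $\theta>0$ by $4a(1-\theta M)=\beta$.

**Lemma 2.** *For every $n\ge0$ and $x\in\mathbb R$, we have $\mathbb E\,e^{\theta D_n(x)}\le1$.*

*Proof.* Condition on the first $n$ levels of both Cantor sets, and write $\mathbb E_n$ for the conditional expectation. For $Q\in\mathcal A^n$, let $z_Q:=\Phi(Q,x)$ and

$$Y_Q:=\sum_{Q'\text{ child of }Q}\varphi\big(\Phi(Q',x)\big).$$

Then $0\le Y_Q\le M$ and $Z_{n+1}(x)=\sum_QY_Q$.

For a uniformly chosen child $Q'$ of $Q$, the variable $(t_{Q'}-t_Q)/a^n$ has the conditional law of $\xi$. So $\Phi(Q',x)$ has the conditional law of $(z_Q-\xi)/a$, and (4) gives

$$\mathbb E_nY_Q=4a\,\varphi(z_Q). \tag{5}$$

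Next, the $Y_Q$ are conditionally independent. Indeed, if $|z_Q|\ge1$, then $Y_Q=0$ almost surely by (5), so only squares with $|z_Q|<1$ matter. If two distinct squares have the same factor $I$ or the same factor $J$, then by (3) their types differ by at least $2$. Hence the squares $I\times J$ with $|z_Q|<1$ have pairwise distinct factors $I$ and pairwise distinct factors $J$. Since $Y_{I\times J}$ depends only on the uniform variables that place the children of $I$ and of $J$, independence follows.

Using $e^{-s}\le1-s+s^2$ for $s\ge0$, together with $Y_Q^2\le MY_Q$ and (5), we get

$$\mathbb E_ne^{-\theta Y_Q}\le1-\theta(1-\theta M)\,\mathbb E_nY_Q=1-\theta\beta\varphi(z_Q)\le e^{-\theta\beta\varphi(z_Q)}.$$

Multiplying over $Q\in\mathcal A^n$ yields $\mathbb E_ne^{-\theta Z_{n+1}(x)}\le e^{-\theta\beta Z_n(x)}$. This says that $\mathbb E_ne^{\theta D_n(x)}\le1$, and it remains to take expectations. ∎

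### 4.2. From one point to all points

By (C), $D_n$ is Lipschitz with constant $16^nK$, where $K:=(\beta+16)L$. The grid

$$\Gamma_n:=16^{-n}\mathbb Z\cap[-1,1]$$

has at most $3\cdot16^n$ points, and every point of $[-1,1]$ is within $16^{-n}$ of it.

Suppose that some $x$ lies in $G_n\setminus G_{n+1}$. Then $x\in[-1,1]$ by (A), and $D_n(x)>\beta\lambda^n-\lambda^{n+1}$. Therefore

$$D_n(y)>(\beta-\lambda)\lambda^n-K\qquad\text{for some }y\in\Gamma_n. \tag{6}$$

By Lemma 2, Markov's inequality and a union bound, the event (6) has probability at most

$$3\cdot16^n\exp\big(\theta K-\theta(\beta-\lambda)\lambda^n\big).$$

This is summable in $n$ because $\beta>\lambda>1$. By the Borel–Cantelli lemma, almost surely (6) holds for only finitely many $n$. For all other $n$ we have $G_n\subset G_{n+1}$, which proves the Main Lemma. ∎
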